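\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\BB{\mathbb{B}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cY{\mathcal{Y}}
\def\sP{\mathsf{P}}
\def\mm{\mathfrak{m}}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{lem}[THM]{Lemma}
\newtheorem{rem}[THM]{Remark}

\title{\textbf{The exact weak order of Euler schemes for SDEs with additive stable noise and singular drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Euler schemes for SDEs with non-degenerate symmetric $\alpha$-stable additive noise, $\alpha\in(1,2]$, and drift in $L^\vartheta([0,T],B^\beta_{p,q})$, $p\ge2$. For test functions in $B^\sigma_{\rho,\infty}$, we show that the weak order is
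\[
\frac1\alpha\min\Big\{\alpha-1+2\beta,\ \alpha-1+\beta+\sigma-\frac\alpha\vartheta-d\Big(\frac1p+\frac1\rho-1\Big)_+\Big\}
\]
whenever this number lies in $(0,1)$. This holds for H\"older drifts, and for Lebesgue and distributional drifts in the whole subcritical range with $\beta>(1-\alpha)/2$. The upper bound has no loss in the exponent and is matched by a lower bound. It improves the Lebesgue and Besov estimates of Jourdain and Menozzi and shows that their H\"older exponent is optimal for $\beta<1/2$.
\end{abstract}

\section{Introduction}

Let $T>0$ and let $Z$ be a symmetric $\alpha$-stable process in $\R^d$, with $\alpha\in(1,2]$. This paper concerns the error in law made when the equation
\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+dZ_t,\qquad X_0=x,\qquad t\in[0,T],
\end{equation}
is replaced by an Euler scheme with step $h=T/n$. As in the work of Jourdain and Menozzi \cite{JM26}, three kinds of drifts are of interest:
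\begin{itemize}
\item[-] Lebesgue drifts, $b\in L^\vartheta([0,T],L^p)$, to which we assign the regularity $\beta=0$;
\item[-] H\"older drifts, $b\in L^\infty([0,T],C^\beta)$ with $\beta\in(0,1)$;
\item[-] distributional drifts, $b\in L^\vartheta([0,T],B^\beta_{p,q})$ with $\beta<0$.
\end{itemize}

For Brownian noise and bounded drift, Bencheikh and Jourdain \cite{BJ} obtained the order $1/2$ in total variation. Set
\[
\gamma=\alpha-1+2\beta-\frac dp-\frac\alpha\vartheta .
\]
For isotropic noise, pointwise estimates on the difference of the densities were then proved with the order
\begin{itemize}
\item[-] $\gamma/\alpha$ for Lebesgue drifts \cite{JM24,FJM};
\item[-] $(\alpha-1+\beta)/\alpha$ for H\"older drifts \cite{FM}, see also \cite{Hol};
\item[-] $(\gamma-\eps)/\alpha$, for every $\eps>0$, for distributional drifts and $\alpha<2$ \cite{FIM}.
\end{itemize}
Hao and Wu \cite{HW} reach the last order in total variation for autonomous drifts with $p=\infty$. They use another mollification and allow any non-degenerate symmetric stable noise with $\alpha<2$.

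The orders involving $\gamma$ deteriorate when $p$ or $\vartheta$ decreases. In contrast, for $\alpha=2$ and Lebesgue drifts, L\^e and Ling \cite{LL} proved the strong order $1/2$, up to a logarithm, as soon as $\gamma>0$. Hao, L\^e and Ling \cite{HLL} obtained the weak order $1/2$ when $\vartheta=\infty$, in a kinetic framework. The best results we know for general exponents are those of \cite{JM26}, where the test function has the spatial regularity of the drift. The orders found there in the three settings are $\frac{\alpha-1}\alpha-\frac1\vartheta$, $1\wedge\frac{\alpha-1+2\beta}\alpha$ (with a logarithm at $\beta=1/2$) and, for $\alpha<2$, $\frac{\gamma-\eps}\alpha$.

All these results are upper bounds, and they leave open which of the losses $d/p$, $\alpha/\vartheta$ and $\eps$ are real. Theorems \ref{THM_UP} and \ref{THM_LOW} below answer this question for the three schemes of \cite{JM26}. Their main consequences are the following.
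\begin{itemize}
\item For distributional drifts and test functions in $B^\beta_{p,q}$, the exact order is $\frac{\alpha-1+2\beta}\alpha-\frac1\vartheta$ when this is positive. Both $d/p$ and $\eps$ disappear. Brownian and cylindrical noises are included.
\item For Lebesgue and distributional drifts, the loss $1/\vartheta$ disappears once the test function has $\alpha/\vartheta$ more derivatives than the drift, and it is unavoidable when it has no additional derivative. In particular, for Lebesgue drifts and bounded Lipschitz test functions the order is $1-1/\alpha$, whatever the admissible $p$ and $\vartheta$.
\item For $\beta<0$, convergence with a rate holds under the two separate conditions $\alpha-1+2\beta>0$ and $\alpha-1+\beta>\frac dp+\frac\alpha\vartheta$, which together are weaker than $\gamma>0$.
\item The Lebesgue exponent of \cite{JM26}, its H\"older exponent for $\beta<1/2$, and the exponents of \cite{BJ,JM24,FJM,FM} (with $p\ge2$) are optimal for the norms in which they were obtained.
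\end{itemize}

We start from the decomposition into local errors of Talay and Tubaro \cite{TT}. It involves the law of the scheme, which is singular only at time $0$, and the gradient of the solution to the backward Kolmogorov equation, which is singular only at time $T$. Away from its singularity, each has $\alpha-1+\beta$ derivatives in the integrability class of the drift. We use this regularity without embedding it into a H\"older space, which would cost $d/p+\alpha/\vartheta$. Treating the terms of Bony's decomposition with different integrability exponents is also an ingredient of \cite{HLL}. Here it is done in time as well as in space. One of the two lower bounds rests on the stochastic Stokes drift \cite{JL}, the mean motion that a travelling wave imparts to a diffusing particle.

\subsection*{About the driving noise}
We assume that
\[
\E[e^{i\xi\cdot Z_t}]=e^{-t\psi(\xi)},\qquad \psi(\xi)=\int_{\mathbb S^{d-1}}|\xi\cdot y|^\alpha\,\Sigma(dy)>0\quad\text{for }\xi\ne0,
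\]
where $\Sigma$ is a finite measure. We write $P_t$ for the semigroup and $\pi_t$ for the density of $Z_t$. By Fourier inversion, $\pi_t$ is bounded above on $\R^d$ and bounded below near the origin, uniformly in $t\in[T/2,T]$. No other pointwise estimate on a density will be needed.

The notation $A\lesssim A'$ means $A\le CA'$. The constant $C$ may depend on $d$, $T$, the noise, the exponents, the cutoff constant $B$ below and an upper bound for the norm of the drift. It never depends on $h$ or $x$.

\section{Definitions and tools about Besov spaces}

It is convenient to index Lebesgue norms by the inverse of their exponent, and to localize them. For $c\in[0,1]$, set
\[
|f|_c^{\sup}=\sup_{z\in\R^d}\|f\|_{L^{1/c}(z+[0,1]^d)},\qquad
|f|_c^{\rm int}=\int_{\R^d}\|f\|_{L^{1/c}(z+[0,1]^d)}\,dz .
\]
We use the second norm for the law of the scheme and for products containing it, and the first one for everything else. With this convention we write $|f|_c$ for both. For functions of time and space, $\|f\|_{[a,c]}$ is the norm of $t\mapsto|f(t)|_c$ in $L^{1/a}(0,T)$.

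These norms are translation invariant, so convolution with a probability measure contracts them. Up to a constant, they are non-increasing in $a$ and in $c$. H\"older's inequality reads $|fg|_{c+c'}\le|f|_c|g|^{\sup}_{c'}$, and $|\langle f,g\rangle|\le|f|^{\rm int}_c|g|^{\sup}_{1-c}$ with $\langle f,g\rangle=\int fg$.

The letters $M,N$ denote dyadic integers $1,2,4,\dots$ Fix a smooth radial function $\phi$, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Let $S_N$ be the Fourier multiplier $\phi(\cdot/N)$, with $S_N=0$ if $N<1$. Put
\[
\Delta_N=S_N-S_{N/2},\qquad \widetilde\Delta_N=\Delta_{N/2}+\Delta_N+\Delta_{2N}.
\]
If $f$ has its spectrum in a ball of radius $O(N)$, then Bernstein's inequalities hold:
\begin{equation}\label{BERN}
|\nabla f|_c\lesssim N|f|_c,\qquad |f|_{c'}\lesssim N^{d(c-c')}|f|_c\quad(c'\le c).
\end{equation}
The usual proof \cite[Lemma 2.1]{BCD} applies after cutting the convolution kernel along unit cubes. The next lemma is standard in substance, and its proof is recalled in Section \ref{SEC_TEC}.

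\begin{lem}[Action of the semigroup on a block]\label{LEM_SG}
There are $c_*,C>0$ such that, for all $N$, $m\ge0$, $t\in[0,T]$ and $c\in[0,1]$,
\begin{align}
|\nabla^mP_t\Delta_Nf|_c&\le C^{m+1}N^me^{-c_*tN^\alpha}|\Delta_Nf|_c,\label{SG1}\\
|(P_t-I)\Delta_Nf|_c&\le C(1\wedge tN^\alpha)|\Delta_Nf|_c.\label{SG2}
\end{align}
\end{lem}

Put $a_0=1/\vartheta$ and $c_0=1/p$. Drifts and test functions are measured by
\[
\|b\|_{\BB^\beta}=\sup_NN^\beta\|\Delta_Nb\|_{[a_0,c_0]},\qquad
\|\varphi\|_{\sigma,\rho}=\sup_NN^\sigma|\Delta_N\varphi|_{1/\rho}.
\]
The first is a uniformly local norm of Chemin--Lerner type. It is dominated by the norm of $L^\vartheta([0,T],B^\beta_{p,q})$ for every $q$, and by $\|b\|_{[a_0,c_0]}$ if $\beta=0$. The second is dominated by the norm of $B^\sigma_{\rho,q}$ for every $q$, and by that of $L^\rho$ if $\sigma=0$.

\section{Lebesgue, H\"older and Besov drifts}

\subsection{Standing assumptions and discretization schemes}
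Throughout the paper, $\|b\|_{\BB^\beta}<\infty$ with
\begin{equation}\label{COND}
p\in[2,\infty],\qquad \frac{1-\alpha}2<\beta<1,\qquad
\kappa:=\alpha-1-\frac\alpha\vartheta-\Big(\frac dp-\beta\Big)_+>0 .
\end{equation}
For $\beta\le0$, the condition $\kappa>0$ is subcriticality under the scaling of the noise. It is the Krylov--R\"ockner condition when $\beta=0$. We refer to \cite{HZ} for well-posedness in the subcritical Brownian case. Only the marginal law of the solution matters here, and we define it by approximation.

\begin{PROP}[Marginal law of the SDE]\label{PROP_LAW}
Let $b_j$ be drifts which belong to $L^\vartheta([0,T],C^k_b)$ for every $k$ and satisfy $\|b_j-b\|_{\BB^{\beta'}}\to0$ for every $\beta'<\beta$, for instance $b_j=S_{2^j}b$. The law at time $T$ of the solution of \eqref{SDE} with drift $b_j$ converges weakly to a probability measure which does not depend on the sequence. We call it the law of $X_T$.
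\end{PROP}

Let $n\ge2$, $h=T/n$, $t_k=kh$, and $\tau_s=t_k$ for $s\in[t_k,t_{k+1})$. Let the $U_k$ be uniform on $[t_k,t_{k+1}]$, mutually independent and independent of $Z$. The schemes of \cite{JM26} all have the form
\[
X^h_{t_{k+1}}=X^h_{t_k}+D_k(X^h_{t_k})+Z_{t_{k+1}}-Z_{t_k},\qquad X^h_0=x,
\]
with one of the following displacements.
\begin{itemize}
\item[(L)] Here $\beta=0$ and $\|b\|:=\|b\|_{[a_0,c_0]}<\infty$. For a fixed $B>0$,
\[
D_k=h\,b_h(U_k,\cdot),\qquad b_h=\1_{\{t\ge h\}}\,b\,\min\big(1,Bh^{\frac1\alpha-1}/|b|\big).
\]
\item[(H)] Here $\beta>0$, $p=\vartheta=\infty$, $\|b\|:=\|b\|_{\BB^\beta}$ and $D_k=h\,b(U_k,\cdot)$.
\item[(B)] Here all exponents satisfying \eqref{COND} are allowed, $\|b\|:=\|b\|_{\BB^\beta}$ and $D_k=\int_{t_k}^{t_{k+1}}P_{s-t_k}b(s)\,ds$.
\end{itemize}
The weak error is $\cE_h(b,\varphi)=\E[\varphi(X^h_T)]-\E[\varphi(X_T)]$. Under the assumptions of \cite{JM26}, our law of $X_T$ is the one considered there, since by Theorem \ref{THM_UP} both are limits of the same scheme.

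\subsection{Main results}
For $\sigma\in\R$ and $\rho\in[1,\infty]$, define
\begin{equation}\label{NU}
\nu_1=\alpha-1+2\beta,\qquad
\nu_2=\alpha-1+\beta+\sigma-\frac\alpha\vartheta-d\Big(\frac1p+\frac1\rho-1\Big)_+,\qquad
\nu=\nu_1\wedge\nu_2 .
\end{equation}

\begin{THM}[Upper bound]\label{THM_UP}
Assume \eqref{COND} and $0<\nu<1+\kappa$. In each of the cases {\rm(L), (H), (B)}, and for every $K$, there is $C<\infty$ such that
\begin{equation}\label{UP}
|\cE_h(b,\varphi)|\le C\,\|b\|\,\|\varphi\|_{\sigma,\rho}\,h^{\nu/\alpha}
\end{equation}
for all $\|b\|\le K$, $n\ge2$, $x\in\R^d$ and $\varphi\in C_b^\infty$.

If $p=\vartheta=\infty$ and $\beta>0$, so that $1+\kappa=\alpha$, the estimate extends to $\nu\ge\alpha$ with $h(1+|\ln h|\1_{\{\nu=\alpha\}})$ in place of $h^{\nu/\alpha}$.
\end{THM}

The condition $\nu<1+\kappa$ is automatic when $\beta\le0$, because then $\nu\le1$. The estimate extends to every distribution $\varphi$ with $\|\varphi\|_{\sigma,\rho}<\infty$, the error being defined as $\lim_N\cE_h(b,S_N\varphi)$. This limit exists by the theorem applied with a smaller $\sigma$.

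The lower bound holds in the usual, smaller, spaces. Let $\mathbb D$ be $L^\vartheta([0,T],B^\beta_{p,q})$ in case (B), with any $q\in[1,\infty]$. Let it be $L^\infty([0,T],C^\beta)$ in case (H), and the closure in $L^\vartheta([0,T],L^p)$ of its bounded elements in case (L). Let $\mathbb F$ be $B^\sigma_{\rho,\tilde q}$ with any $\tilde q\in[1,\infty]$, or $L^\rho$ if $\sigma=0$. Fix $x$ and put
\[
e_h(b)=\sup\{|\cE_h(b,\varphi)|:\ \varphi\in C_b^\infty,\ \|\varphi\|_{\mathbb F}\le1\}.
\]

\begin{THM}[Lower bound]\label{THM_LOW}
Assume \eqref{COND} and $0<\nu<1+\kappa$. In each of the cases {\rm(L), (H), (B)}, and in every dimension, the following assertions hold.
\begin{itemize}
\item[(i)] For every open ball $\mathcal U$ of $\mathbb D$, $\ \displaystyle\liminf_{h\to0}\,h^{-\nu/\alpha}\sup_{b\in\mathcal U}e_h(b)>0$.
\item[(ii)] Given positive numbers $\epsilon_h\to0$, the drifts $b$ such that $\ \displaystyle\limsup_{h\to0}\frac{e_h(b)}{\epsilon_hh^{\nu/\alpha}}=\infty$ form a residual subset of $\mathbb D$.
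\end{itemize}
\end{THM}

By (ii), the order cannot be improved even if the constant is allowed to depend arbitrarily on the drift. The table gives the exact value of $\nu$, that is $\alpha$ times the order, in the main examples. The space $L^\infty$ corresponds to total variation, and $L^1$ to the supremum norm of the difference of the densities.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Drift & Test functions & Earlier exponent & Exact exponent\\
\hline
Lebesgue & $B^\sigma_{p,\infty}$ or $B^\sigma_{\infty,\infty}$, $\sigma\ge\frac\alpha\vartheta$ & $\alpha-1-\frac\alpha\vartheta$ (for $\varphi\in L^p$) & $\alpha-1$\\
 & $L^\rho$, $\frac p{p-1}\le\rho\le\infty$ & $\alpha-1-\frac\alpha\vartheta$ (some $\rho\le p$) & $\alpha-1-\frac\alpha\vartheta$\\
 & $L^1$ & $\gamma$ & $\gamma$\\
H\"older & $C^\beta$, $\beta<\frac12$ & $\alpha-1+2\beta$ & $\alpha-1+2\beta$\\
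 & $L^1$ or $L^\infty$ & $\alpha-1+\beta$ & $\alpha-1+\beta$\\
$\beta<0$ & $B^\beta_{p,q}$ & $\gamma-\eps$ & $\gamma+\frac dp$ (if positive)\\
 & $L^\infty$ & $\gamma-\eps$ & $\gamma+\frac dp+\min(|\beta|,\frac\alpha\vartheta)$\\
 & $L^1$ & $\gamma-\eps$ & $\gamma+\min(|\beta|,\frac dp+\frac\alpha\vartheta)$\\
\hline
\end{tabular}
\end{center}

\begin{rem}[About small times]
Let $t=t_k$ with $k\ge2$, and $\ell=(t/T)^{1/\alpha}$. The rescaling $X\mapsto\ell^{-1}X_{\ell^\alpha\cdot}$ turns each scheme on $[0,t]$ into the same scheme on $[0,T]$, with step $h\ell^{-\alpha}$ and drift $\ell^{\alpha-1}b(\ell^\alpha\cdot,\ell\,\cdot)$. In case {\rm(L)}, and in case {\rm(B)} with $\beta<0$, this drift has norm $O(\ell^\kappa\|b\|)$. The error at time $t$ is therefore
\[
O\big(\ell^{\kappa-\nu}\|\varphi(\ell\,\cdot)\|_{\sigma,\rho}\,h^{\nu/\alpha}\big).
\]
In case {\rm(L)} with $\varphi\in L^\rho$, this gives the factor $t^{-\frac d\alpha(\frac1p+\frac1\rho)}$ of \cite{JM26}, now for all $\rho\ge\frac p{p-1}$. In case {\rm(B)} with $\varphi\in B^\beta_{p,q}$, it gives $h^{(\gamma+d/p)/\alpha}\,t^{-2d/(\alpha p)}$.
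\end{rem}

\begin{rem}[About the range of the results]
For $\beta<0$, the condition $\gamma>0$ of \cite{JM26} allows $p<2$ only if $d=1$. The embedding $B^\beta_{p,q}\subset B^{\beta-1/p+1/2}_{2,q}$ and Theorem \ref{THM_UP} then improve $\gamma-\eps$ to $\gamma+1-1/p$.

Some questions are not settled here. We do not determine the order when $\beta>0$, $(p,\vartheta)\neq(\infty,\infty)$ and $\nu\ge1+\kappa$, a case outside the three settings of the introduction. We do not prove that the logarithm at $\nu=\alpha$ is needed. The estimates concern grid times, and those on the densities carry no heat kernel weight. The drifts used for the lower bounds depend on time.
\end{rem}

\section{Proof of Theorem \ref{THM_UP}}\label{SEC_UP}

We assume $\|\varphi\|_{\sigma,\rho}\le1$ and, until Section \ref{SEC_ONE}, $\nu<1+\kappa$. Set
\[
\delta=h^{1/\alpha},\qquad \mm_N=1\wedge\delta N,\qquad \omega=\frac dp+\frac\alpha\vartheta .
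\]
The definition of $\kappa$ and $\alpha\le2$ give
\begin{equation}\label{PAR}
\omega\le\alpha-1+\beta-\kappa,\qquad \alpha(1-a_0)\ge1+\kappa,\qquad \alpha(1-2a_0)\ge2\kappa .
\end{equation}
Fix $\eps>0$ with $2\eps<\min(\kappa,\nu,1+\kappa-\nu)$, and put
\[
\theta=\Big(a_0-\frac{\nu-2\eps}\alpha\Big)_+\in[0,a_0],\qquad \nu^*=\alpha(1-a_0-\theta).
\]
Then $\nu^*=\min\{\alpha(1-a_0),\,\alpha(1-2a_0)+\nu-2\eps\}$, so that by \eqref{PAR}
\begin{equation}\label{SUM}
\nu<\nu^*\le\alpha(1-2\theta)\le\alpha,\qquad \sum_N\mm_N^{\nu^*}N^{-\nu}\lesssim\delta^\nu .
\end{equation}

\subsection{A priori controls}
We use a space $\cR$ of regular functions and a space $\cS$ of singular ones. Their norms are
\begin{equation}\label{NORM}
\sup_N\ \sup_{0\le\eta\le a_0}N^{\varsigma-\alpha\eta}\|\Delta_Nf\|_{[a-\eta,c]},\qquad
(a,c,\varsigma)=\begin{cases}(a_0,\,c_0,\,\alpha-1+\beta)&\text{for }\cR,\\ (1-a_0,\,1-c_0,\,\nu-\beta)&\text{for }\cS.\end{cases}
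\end{equation}
Since $\nu\le\nu_1$, we have $\nu-\beta\le\varsigma\le\alpha-1+\beta$ in both cases, and $\cR\subset\cS$. From \eqref{BERN} and \eqref{PAR},
\begin{equation}\label{EMB}
\sum_N\|\Delta_Nf\|_{[0,0]}\lesssim\|f\|_\cR .
\end{equation}
Functions which are singular only at $t=0$ are measured by
\[
\|f\|_\cY=\|f\|_\cS+\|t^Af\|_\cR,\qquad A=d+6 .
\]
A superscript $-$ on any of these spaces means that $\varsigma$ is replaced by $\varsigma-\eps$.

For a coefficient $V$, with $\zeta=(d/p-\beta)_++\eps$, let
\[
[V]_N=\sup_{M\ge N/16}M^\beta\|\Delta_MV\|_{[a_0,c_0]}+N^{-\zeta}\sup_{M\le N}\|S_MV\|_{[a_0,0]} .
\]
By \eqref{BERN},
\begin{equation}\label{BRA}
[V]_N\lesssim\|V\|_{\BB^\beta},\qquad\text{and}\qquad [V]_N\lesssim N^\beta\|V\|_{[a_0,c_0]}\quad\text{if }\beta\le0 .
\end{equation}
Products are defined by Bony's decomposition. The three lemmas of this subsection are proved in Section \ref{SEC_TEC}.

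\begin{lem}[Product rule]\label{LEM_PROD}
Let $\mathcal X$ be one of the spaces $\cR,\cS$, with parameters $(a,c,\varsigma)$, and let $\mathcal X'$ be the other one. Then $\Delta_N(Vf)=F_N+F_N'$, where
\begin{equation}\label{PROD}
\|F_N\|_{[a,c]}+N^{\alpha\theta}\|F'_N\|_{[a+\theta,c]}\lesssim N^{\alpha-1-\varsigma}[V]_N\|f\|_{\mathcal X^-}.
\end{equation}
Moreover, for $0\le t<t'\le T$,
\begin{align}
\int_0^T|\Delta_N(Vf)|_c\,|\widetilde\Delta_Ng|_{1-c}\,ds&\lesssim N^{-\nu}[V]_N\|f\|_{\mathcal X}\|g\|_{\mathcal X'},\label{PAIR}\\
\Big|\int_t^{t'}P_{r-t}(Vf)(r)\,dr\Big|_0&\lesssim(t'-t)^{\nu/\alpha}\|V\|_{\BB^\beta}\|f\|_\cR .\label{SHORT}
\end{align}
\end{lem}

Call a linear operator $\cK$ \emph{admissible with constant $K'$} if there are coefficients $V_m$ and numbers $k_{m,N}\ge0$ such that, for all $N$, $t$ and $c$,
\begin{equation}\label{ADM}
|\Delta_N\cK f(t)|_c\le\sum_mk_{m,N}\int_0^tNe^{-c_*(t-s)N^\alpha/4}|\Delta_N(V_mf)(s)|_c\,ds,\qquad \sum_mk_{m,N}[V_m]_N\le K'.
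\end{equation}

\begin{lem}[Gronwall type lemma]\label{LEM_GRON}
An admissible operator $\cK$ has norm $O(K')$ on $\cR$ and on $\cY$. On both spaces $I-\cK$ is invertible, with inverse $\sum_j\cK^j$, and the norm of the inverse is bounded in terms of $K'$.
\end{lem}

\paragraph{The backward equation.} By \eqref{SG1} and \eqref{BRA}, the integral operator in
\begin{equation}\label{W}
w(t)=P_{T-t}\nabla\varphi+\int_t^T\nabla P_{r-t}(b\cdot w)(r)\,dr
\end{equation}
is admissible after the time reversal $t\mapsto T-t$. Since $\varphi\in C_b^\infty$, this equation has a unique solution $w\in\cR$, and its blocks are continuous in time. By \eqref{SHORT}, the function
\begin{equation}\label{U}
u(t)=P_{T-t}\varphi+\int_t^TP_{r-t}(b\cdot w)(r)\,dr
\end{equation}
is bounded, and $\nabla u=w$. The proof of Proposition \ref{PROP_LAW} shows that $\E[\varphi(X_T)]=u(0,x)$. For $s\in[t_k,t_{k+1})$ we also set
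\[
\tilde w(s)=P_{t_{k+1}-s}w(t_{k+1}),\qquad \hat w(s)=P_{h/2}w(t_{k+1}).
\]

\paragraph{The scheme.} Its transition operator is $Q_kf(y)=\E[P_hf(y+D_k(y))]$. Since $\alpha>1$, \eqref{SG1} shows that $P_hf$ is entire when $f$ is bounded. Hence
\begin{equation}\label{Q}
Q_kf=P_hf+\sum_{m\ge1}\frac1{m!}\E[D_k^{\otimes m}]\cdot\nabla^mP_hf,\qquad
\E[D_k^{\otimes m}]=\delta^{m-1}\int_{t_k}^{t_{k+1}}b^{(m)}(s)\,ds .
\end{equation}
The coefficients $b^{(m)}$ are chosen as follows. Let $\bar b$ be $b_h$ in case (L), $b$ in case (H), and $D_k/h$ on $[t_k,t_{k+1})$ in case (B). We take $b^{(m)}=(h/\delta)^{m-1}\bar b^{\otimes m}$, except that in case (B) we take $b^{(1)}=\sP b$, where
\[
(\sP f)(s)=P_{s-\tau_s}f(s).
\]

\begin{lem}[Bounds for the coefficients of the scheme]\label{LEM_COEF}
In all cases, $|D_k|\lesssim\delta$ and $[b^{(1)}]_N\lesssim\|b\|$. For $m\ge2$, in case {\rm(L)},
\begin{equation}\label{COEF_L}
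|b^{(m)}|\le C^m\min(|b|,\delta^{\alpha-1}|b|^2),\qquad [b^{(m)}]_N\le C^m\|b\|,
\end{equation}
and in cases {\rm(H)} and {\rm(B)},
\begin{equation}\label{COEF_B}
|D_k|\lesssim\|b\|\delta^{1+\kappa-\eps},\qquad [b^{(m)}]_N\le C^m\|b\|\,\delta^{\kappa-2\eps}(\delta N)^{\beta\wedge0}.
\end{equation}
\end{lem}

To sum over $m$, put $\varpi_m(y)=\frac{y^{m-1}}{m!}e^{-c_*y^\alpha/2}$ for $y\ge0$. We have $\sup\varpi_m\le C^mm^{m/\alpha}/m!$ and $\alpha>1$. Therefore, for every fixed $C$,
\begin{equation}\label{VARPI}
\sum_{m\ge1}C^m\sup\varpi_m<\infty,\qquad \sum_{m\ge2}C^m\varpi_m(\delta N)\lesssim\mm_N .
\end{equation}
Let $\mu_k$ be the law of $X^h_{t_k}$. Set $\mu(s)=\mu_k$ on $[t_k,t_{k+1})$ for $k\ge1$, and $\mu(s)=0$ on $[0,h)$.

\begin{PROP}[Uniform controls]\label{PROP_AP}
The functions $\mu$, $w(T-\cdot)$, $\tilde w(T-\cdot)$ and $\hat w(T-\cdot)$ have norm $O(1)$ in $\cY$.
\end{PROP}

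\noindent{\bf Proof.} We first note that $\|f^0\|_\cY\lesssim1$ whenever
\begin{equation}\label{FREE}
|\Delta_Nf^0(t)|_{1-c_0}\lesssim N^{\alpha(1-a_0)+\beta-\nu}e^{-c_*tN^\alpha/4}.
\end{equation}
Indeed, integration in time gives the bound in $\cS$, and \eqref{BERN} gives $t^A|\Delta_Nf^0(t)|_{c_0}\lesssim N^{d+3-\alpha A}\le N^{-2}$.

By \eqref{BERN} if $\frac1p+\frac1\rho>1$, and by monotonicity of the norms otherwise,
\[
|\Delta_N\nabla\varphi|_{1-c_0}\lesssim N^{1-\sigma+d(1/p+1/\rho-1)_+}=N^{\alpha(1-a_0)+\beta-\nu_2}.
\]
So the first term of \eqref{W}, reversed in time, satisfies \eqref{FREE}, and Lemma \ref{LEM_GRON} gives the bound for $w$.

Both $\tilde w(s)$ and $\hat w(s)$ are of the form
\[
P_vw(t_{k+1})=P_{v+T-t_{k+1}}\nabla\varphi+\int_{t_{k+1}}^T\nabla P_{v+r-t_{k+1}}(b\cdot w)(r)\,dr
\]
with $v\ge(t_{k+1}-s)/2$, so that $v+r-t_{k+1}\ge(r-s)/2$. After time reversal, the first term satisfies \eqref{FREE} and the second is an admissible operator applied to $w$. This gives their bounds.

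Iterating the adjoint of \eqref{Q} yields $\mu=\mu^0+\cK^h\mu$, where
\begin{align*}
\mu^0(t)&=\1_{\{t\ge h\}}\sum_{m\ge0}\frac{(-1)^m}{m!}\E[D_0(x)^{\otimes m}]\cdot\nabla^mP_{\tau_t}\mu_0,\\
\cK^hf(t)&=\sum_{m\ge1}\frac{(-1)^m\delta^{m-1}}{m!}\int_0^{\tau_t}\nabla^m\cdot P_{\tau_t-\tau_s}(b^{(m)}f)(s)\,ds .
\end{align*}
For $s<\tau_t$, we have $\tau_t-\tau_s\ge h/2+(t-s)/4$. Thus $\cK^h$ satisfies \eqref{ADM} with $V_m=b^{(m)}$ and $k_{m,N}=C^m\varpi_m(\delta N)$. Lemma \ref{LEM_COEF} and \eqref{VARPI} give $K'\lesssim1$, since $\mm_N(\delta N)^{\beta\wedge0}\le1$. In the same way,
\[
|\Delta_N\mu^0(t)|_{1-c_0}\lesssim \1_{\{t\ge h\}}N^{d/p}e^{C\delta N-c_*\tau_tN^\alpha}\lesssim N^{d/p}e^{-c_*tN^\alpha/4}.
\]
This implies \eqref{FREE}, because $\nu<1+\kappa\le\alpha+\beta-\omega$. The equation for $\mu$ determines its solution step by step, so $\mu$ is the solution in $\cY$ given by Lemma \ref{LEM_GRON}. \hfill$\Box$

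\subsection{Decomposition of the error}
A telescoping sum and \eqref{U} give
\begin{gather*}
\cE_h(b,\varphi)=Q_0\cdots Q_{n-1}\varphi(x)-u(0,x)=\sum_{k=0}^{n-1}\langle\mu_k,Q_ku(t_{k+1})-u(t_k)\rangle,\\
u(t_k)=P_hu(t_{k+1})+\int_{t_k}^{t_{k+1}}P_{s-t_k}(b\cdot w)(s)\,ds .
\end{gather*}
Write $\cT(f,V,g)=\int_0^T\langle f,V\cdot g\rangle\,ds$ and $H_m=\frac1{m!}(\delta\nabla)^{m-1}P_{h/2}$. Using \eqref{Q}, the symmetry of $P_t$ and $P_hw(t_{k+1})=(\sP\tilde w)(s)$, we obtain $\cE_h(b,\varphi)=\sum_{i=0}^4\cE^i$, with
\begin{align*}
\cE^0&=Q_0u(h)(x)-u(0,x)&&\text{(first step)},\\
\cE^1&=\cT(\mu,b,(\sP-I)\tilde w)+\cT((I-\sP)\mu,b,\tilde w)&&\text{(noise within a step)},\\
\cE^2&=\cT(\sP\mu,b,\tilde w-w)&&\text{(drift within a step)},\\
\cE^3&=\cT(\mu,b^{(1)}-b,\sP\tilde w)&&\text{(cutoff or mollification)},\\
\cE^4&=\textstyle\sum_{m\ge2}\cT(\mu,b^{(m)},H_m\hat w)&&\text{(higher powers of }D_k).
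\end{align*}
For fixed $h$, the blocks of $\mu$ decay faster than any power of $N$, and $w,\tilde w,\hat w\in\cR$. Since $\nu_1>0$, the expansions of these trilinear forms into blocks converge absolutely and may be regrouped freely.

We split every time integral at $t_*=t_{\lfloor n/2\rfloor}\in[T/3,T/2]$. By Proposition \ref{PROP_AP}, on $[0,t_*]$ the function $\mu$ is bounded in $\cS$ while $w,\tilde w,\hat w$ are bounded in $\cR$. On $[t_*,T]$ the roles are exchanged. The operator $\sP$ contracts both spaces. We may therefore assume that \emph{in each term, one of the two functions is bounded in $\cS$ and the other in $\cR$}.

\subsection{Analysis of the five contributions}

\paragraph{The term $\cE^0$.} By \eqref{SHORT}, $|P_hu(h)-u(0)|_0\lesssim\|b\|\delta^\nu$. In case (L), $Q_0=P_h$. In the other cases, \eqref{Q}, \eqref{COEF_B}, \eqref{VARPI} and \eqref{EMB} give
\[
|(Q_0-P_h)u(h)(x)|\lesssim\|b\|\delta^{1+\kappa-\eps}\sum_N|\Delta_Nw(h)|_0\lesssim\|b\|\delta^\nu .
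\]

\paragraph{The term $\cE^1$.} We use the expansion
\begin{equation}\label{EXP}
\cT(f,V,g)=\sum_N\int_0^T\langle\Delta_N(Vf),\widetilde\Delta_Ng\rangle\,ds,
\end{equation}
or the one with $f$ and $g$ exchanged, so that $\sP-I$ acts on the isolated block. By \eqref{SG2}, \eqref{PAIR} and \eqref{SUM},
\[
|\cE^1|\lesssim\|b\|\sum_N\mm_N^\alpha N^{-\nu}\lesssim\|b\|\delta^\nu .
\]

\paragraph{The term $\cE^2$.} Equation \eqref{W} gives $w(s)-\tilde w(s)=\int_s^{\tau_s+h}\nabla P_{r-s}(b\cdot w)(r)\,dr$. Hence
\[
\cE^2=-\sum_N\int_0^T\!\!\int_s^{\tau_s+h}\big\langle\widetilde\Delta_N(b\,\sP\mu)(s),\nabla P_{r-s}\Delta_N(b\cdot w)(r)\big\rangle\,dr\,ds .
\]
The times $s$ and $r$ lie on the same side of $t_*$. Apply \eqref{PROD} to both products. The two values of $\varsigma$ add up to $\alpha-1+\nu$, and the spatial indices add up to $1$. We obtain four terms. In each of them the time indices add up to $1+\eta$ for some $\eta\in\{0,\theta,2\theta\}$, and the product of the two norms is $O(\|b\|^2N^{\alpha-1-\nu-\alpha\eta})$.

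By \eqref{SG1}, the kernel in $v=r-s$ is at most $CNe^{-c_*vN^\alpha}\1_{\{v\le h\}}$. Its norm in $L^{1/(1-\eta)}$ is $O(N^{1-\alpha+\alpha\eta}\mm_N^{\alpha(1-\eta)})$. Young's inequality in time and \eqref{SUM} yield
\[
|\cE^2|\lesssim\|b\|^2\sum_N\mm_N^{\alpha(1-2\theta)}N^{-\nu}\lesssim\|b\|\delta^\nu .
\]

\paragraph{The terms $\cE^3$ and $\cE^4$ in cases (H) and (B).} In case (H), $\cE^3=0$. In case (B), write $b^{(1)}-b=\sum_MV^M$ with $V^M=(\sP-I)\Delta_Mb$. By \eqref{SG2}, $\|V^M\|_{\BB^\beta}\lesssim\mm_M^\alpha\|b\|$.

Call $f$ the factor bounded in $\cS$ and $g$ the factor bounded in $\cR$, and expand $\cT(f,V^M,g)$ as in \eqref{EXP}. By \eqref{PAIR}, the terms with $N>M/8$ contribute $O(\|b\|\mm_M^\alpha M^{-\nu})$. The others add up to $\cT(f,V^M,S_{M/8}g)$, which involves only the blocks $\Delta_{M'}f$ with $M/4\le M'\le8M$. By \eqref{EMB}, each of these contributes at most
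\[
C\|\Delta_{M'}f\|_{[1-a_0,1-c_0]}\|V^M\|_{[a_0,c_0]}\|g\|_{[0,0]}\lesssim M^{\beta-\nu}\,\mm_M^\alpha M^{-\beta}\|b\| .
\]
Summation over $M$ gives $|\cE^3|\lesssim\|b\|\delta^\nu$.

By \eqref{SG1}, $H_m$ has norm at most $C^m\varpi_m(\delta N)$ on the block $N$. In \eqref{EXP} we let it act, by transposition, on $\Delta_N(b^{(m)}\mu)$. Then \eqref{PAIR}, \eqref{COEF_B} and \eqref{VARPI} give
\begin{equation}\label{E4}
|\cE^4|\lesssim\|b\|\,\delta^{\kappa-2\eps}\sum_N\mm_N^{1+(\beta\wedge0)}N^{-\nu}.
\end{equation}
If $\beta\le0$, then $\nu\le\nu_1\le1+\beta$ and the sum is $O(\delta^\nu(1+|\ln\delta|))$. If $\beta>0$, it is $O(\delta^{\nu\wedge1}(1+|\ln\delta|))$. Since $\kappa-2\eps>(\nu-1)_+$, we get $|\cE^4|\lesssim\|b\|\delta^\nu$ in both cases.

\paragraph{The terms $\cE^3$ and $\cE^4$ in case (L).} Now $\beta=0$, $\nu\le\alpha-1$ and $\omega=\alpha-1-\kappa$. Suppose that $|V|\le\min(|b|,\delta^{\alpha-1}|b|^2)$, $\|f\|_\cS\le1$ and $\|g\|_\cR\le1$. We use the first bound on $V$ against the high frequencies of $f$ and the second against the low ones. By \eqref{EMB} and \eqref{BERN},
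\begin{align*}
|\cT(f,V,g)|&\lesssim\|b\|\sum_{N>1/\delta}\|\Delta_Nf\|_{[1-a_0,1-c_0]}+\delta^{\alpha-1}\|b\|^2\sum_{N\le1/\delta}\|\Delta_Nf\|_{[1-2a_0,1-2c_0]}\\
&\lesssim\|b\|\sum_{N>1/\delta}N^{-\nu}+\delta^{\alpha-1}\|b\|^2\sum_{N\le1/\delta}N^{\alpha-1-\nu}N^{-\kappa}\lesssim\|b\|\delta^\nu .
\end{align*}
As in \cite{JM26}, the cutoff error satisfies $|b_h-b|\le\min(|b|,B^{-1}\delta^{\alpha-1}|b|^2)$ on $[h,T]$. Since $\mu$ vanishes on $[0,h)$, this bounds $\cE^3$. By \eqref{COEF_L}, the $m$-th term of $\cE^4$ is at most $C^m(\sup\varpi_m)\|b\|\delta^\nu$, which is summable by \eqref{VARPI}. The proof of \eqref{UP} is complete.

\subsection{Modification of the proof when $\nu\ge\alpha$}\label{SEC_ONE}
Let $p=\vartheta=\infty$, $\beta>0$ and $\nu\ge\alpha$. Take $2\eps<\kappa$ and $\theta=0$. The proofs of \eqref{PROD}, \eqref{PAIR} and Lemmas \ref{LEM_GRON} and \ref{LEM_COEF} do not use $\nu<1+\kappa$. That of Proposition \ref{PROP_AP} only needs $\nu\le\alpha+\beta$, which follows from $\nu\le\nu_1$.

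The drift is now bounded and $|D_k|\lesssim\|b\|h$. It follows directly that $|\cE^0|\lesssim\|b\|h$. It also follows that $\delta^{\kappa-2\eps}$ may be replaced by $\delta^{\alpha-1}$ in \eqref{COEF_B} and \eqref{E4}, so that $|\cE^4|\lesssim\|b\|h$ because $\nu>1$. The three other terms are bounded as before by
\[
C\|b\|\sum_N\mm_N^\alpha N^{-\nu}\lesssim\|b\|\,h\,(1+|\ln h|\1_{\{\nu=\alpha\}}).
\]
This ends the proof of Theorem \ref{THM_UP}. \hfill$\Box$

\section{Proof of Theorem \ref{THM_LOW}}

By translation we take $x=0$. The upper bound and Montel's theorem reduce the problem to estimating one Taylor coefficient of the error with respect to the amplitude of the drift.

\subsection{Reduction to a Taylor coefficient}
The displacement $D_k$ is linear in $b$, provided in case (L) that $|b|\le B\delta^{1-\alpha}$. For complex drifts of this kind, define $Q_k$ by the series \eqref{Q}, $u$ by \eqref{W}--\eqref{U}, and $\cE_h(b,\varphi)=Q_0\cdots Q_{n-1}\varphi(0)-u(0,0)$. Section \ref{SEC_UP} uses neither that $b$ is real nor that $\mu_k$ is positive, so \eqref{UP} still holds. Moreover $\cE_h$ is holomorphic in the drift, as the series \eqref{Q} and the Neumann series for \eqref{W} converge locally uniformly.

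Put $d_k=\E[D_k]$, and let $\pi_0$ be the Dirac mass at $0$. These series give
\[
\cE_h(zb,\varphi)=z(A_1^h-A_1)+z^2(A_2^h-A_2)+O(z^3),
\]
where
\begin{align*}
A_1&=\int_0^T\langle\pi_s,b(s)\cdot\nabla P_{T-s}\varphi\rangle\,ds,\qquad
A_1^h=\sum_k\langle\pi_{t_k},d_k\cdot\nabla P_{T-t_k}\varphi\rangle,\\
A_2&=\int_0^T\!\!\int_s^T\big\langle\pi_s,b(s)\cdot\nabla P_{r-s}(b(r)\cdot\nabla P_{T-r}\varphi)\big\rangle\,dr\,ds,\\
A_2^h&=\sum_{k<j}\big\langle\pi_{t_k},d_k\cdot\nabla P_{t_j-t_k}(d_j\cdot\nabla P_{T-t_j}\varphi)\big\rangle
+\frac12\sum_k\big\langle\pi_{t_k},\E[D_k^{\otimes2}]\cdot\nabla^2P_{T-t_k}\varphi\big\rangle .
\end{align*}

\begin{lem}\label{LEM_EX}
There are real drifts $b^h$, bounded in $\mathbb D$ and with $\|b^h\|_\infty=o(\delta^{1-\alpha})$, real Schwartz functions $\varphi^h$, bounded in $\mathbb F$, and $j\in\{1,2\}$, such that the corresponding coefficients satisfy
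\[
\liminf_{h\to0}\,\delta^{-\nu}|A_j^h-A_j|>0 .
\]
\end{lem}

Let us deduce the theorem from this lemma. Suppose that (i) fails along a sequence $h\to0$. Choose $b_0\in\mathcal U$, bounded in case (L), and set
\[
F_h(z_1,z_2)=\delta^{-\nu}\cE_h(z_1b_0+z_2b^h,\varphi^h).
\]
On any fixed polydisc of $\mathbb C^2$, the cutoff of case (L) is inactive for small $h$. The functions $F_h$ are then holomorphic, and uniformly bounded by \eqref{UP}. They tend to $0$ on a real neighbourhood of $(1,0)$. By Montel's theorem and the identity theorem, they tend to $0$ locally uniformly, together with their derivatives. This contradicts the lemma, since $\partial_{z_2}^jF_h(0,0)=j!\,\delta^{-\nu}(A_j^h-A_j)$.

For (ii), note that $b\mapsto\cE_h(b,\varphi)$ is continuous on $\mathbb D$ for fixed $h$ and $\varphi$. For $u(0,0)$ this follows from Lemma \ref{LEM_GRON} and \eqref{SHORT}. For the scheme, two drifts give $|Q_kf-Q'_kf|\le C_h\|f\|_\infty\E|D_k-D_k'|$. In cases (H) and (B), the right-hand side is controlled uniformly in space by the distance between the drifts. In case (L), we use that the cutoff is $1$-Lipschitz, $D_0=0$ and $|\mu_k|_0^{\rm int}<\infty$ for $k\ge1$. Consequently the sets
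\[
\{b\in\mathbb D:\ e_h(b)\le l\,\epsilon_hh^{\nu/\alpha}\text{ for all }n\ge2\},\qquad l=1,2,\dots,
\]
are closed. By (i) they have empty interior. As each $e_h(b)$ is finite, (ii) follows from Baire's theorem.

It remains to prove Lemma \ref{LEM_EX}. Fix a real Schwartz function $\chi$ with spectrum in the unit ball and $\chi(0)\ne0$. Put $\lambda=(L/h)^{1/\alpha}$, where $L\ge1$ is a large constant chosen below. The constants in the next two subsections do not depend on $L$. We use that, for a function with spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$, the norm in $B^\beta_{p,q}$ is comparable to $\lambda^\beta$ times the norm in $L^p$.

\subsection{The case $\nu=\nu_1$: a travelling wave}
Let $\mathbf e$ be the first basis vector and $\psi_1=\psi(\mathbf e)$. Take
\[
b^h(s,y)=\lambda^{-\beta}\chi(y)\cos\Theta_s(y)\,\mathbf e,\qquad \Theta_s(y)=\lambda y_1-\psi_1\lambda^\alpha s .
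\]
These drifts have the required bounds. The function $\int_0^TP_{T-s}(\chi^2\pi_s)\,ds$ is integrable with positive integral, so its Fourier transform does not vanish near $0$. We can therefore fix a real Schwartz function $\varphi^h=\varphi$, with spectrum in the unit ball, such that
\[
J:=\frac1{4\psi_1}\int_0^T\langle\pi_s,\chi G_s\rangle\,ds\ne0,\qquad G_s:=\chi\,\partial_1P_{T-s}\varphi .
\]
The Fourier transforms $\widehat G_s$ are bounded, continuous in $s$ and supported in the ball of radius $2$. The change of variable $r=s+v\lambda^{-\alpha}$ gives
\begin{multline*}
\lambda^{\alpha-1}e^{-i\Theta_s}\int_s^T\partial_1P_{r-s}(e^{i\Theta_r}G_r)\,dr\\
=\int_0^{(T-s)\lambda^\alpha}e^{-i\psi_1v}\,\mathcal F^{-1}\Big[i\Big(1+\frac{\xi_1}\lambda\Big)e^{-v\psi(\mathbf e+\xi/\lambda)}\widehat G_{s+v\lambda^{-\alpha}}(\xi)\Big]dv .
\end{multline*}
The right-hand side is bounded uniformly in $s$, $y$ and large $\lambda$. For each $s<T$, dominated convergence shows that it tends, uniformly in $y$, to $\frac{i}{(1+i)\psi_1}G_s=\frac{1+i}{2\psi_1}G_s$. Taking real parts and using the Riemann--Lebesgue lemma, we find
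\[
\lambda^{\nu_1}A_2=\frac1{2\psi_1}\int_0^T\big\langle\pi_s,\chi G_s\cos\Theta_s(\cos\Theta_s-\sin\Theta_s)\big\rangle\,ds+o(1)\longrightarrow J .
\]

For each of the three schemes, $|D_k|\lesssim h\lambda^{-\beta}$, and $d_j\cdot\nabla P_{T-t_j}\varphi$ has its spectrum in $\{\lambda-2\le|\xi|\le\lambda+2\}$. By \eqref{SG1}, for some $c_1>0$,
\[
|A_2^h|\lesssim h^2\lambda^{1-2\beta}\sum_{k<j}e^{-c_1(j-k)L}+h\lambda^{-2\beta}\lesssim\lambda^{-\nu_1}\big(Le^{-c_1L}+L/\lambda\big).
\]
For $L$ large enough, $\liminf_{h\to0}\lambda^{\nu_1}|A_2^h-A_2|\ge|J|/2$. This is the claim with $j=2$.

\subsection{The case $\nu=\nu_2$: a drift carried by the last step}
Let $\ell=1$ if $\frac1p+\frac1\rho\le1$, and $\ell=2/\lambda$ otherwise. For $\lambda\ge2$, the function $g(y)=\chi(y/\ell)\cos(\lambda y_1)$ has its spectrum in $\{\lambda/2\le|\xi|\le3\lambda/2\}$. For $\eta\in(0,1]$, take
\[
\varphi^h=\lambda^{-\sigma}\ell^{-d/\rho}g,\qquad
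b^h(s)=\lambda^{\frac\alpha\vartheta-\beta-1}\ell^{-d/p}\,\1_{[T-\eta\lambda^{-\alpha},T]}(s)\,\nabla g .
\]
These are bounded in $\mathbb F$ and $\mathbb D$, and $\|b^h\|_\infty\lesssim\lambda^{\omega-\beta}\le\lambda^{\alpha-1-\kappa}$. The product $\Pi$ of the two prefactors is such that $\Pi\lambda^{2-\alpha}\ell^d$ is a constant multiple of $\lambda^{-\nu_2}$.

We have $\|\nabla g\|_{L^2}^2\lesssim\lambda^2\ell^d$. Since $\pi_s$ is bounded below near the origin, there is $c_2>0$ such that $\langle\pi_s,|\nabla g|^2\rangle\ge c_2\lambda^2\ell^d$ for $s\in[T/2,T]$ and large $\lambda$. By Plancherel's theorem, $\|(P_v-I)\nabla g\|_{L^2}\lesssim\eta\|\nabla g\|_{L^2}$ for $v\le\eta\lambda^{-\alpha}$. Hence, for a small fixed $\eta$ and some $c_3>0$,
\[
A_1=\Pi\int_{T-\eta\lambda^{-\alpha}}^T\langle\pi_s,\nabla g\cdot P_{T-s}\nabla g\rangle\,ds\ge\Pi\,\eta\lambda^{-\alpha}(c_2-C\eta)\lambda^2\ell^d\ge c_3\,\eta\,\lambda^{-\nu_2}.
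\]
Only the last step contributes to $A_1^h$, and for some $c_4>0$,
\[
|A_1^h|\le\|\pi_{T-h}\|_\infty\|d_{n-1}\|_{L^2}\|\nabla P_h\varphi^h\|_{L^2}\lesssim\eta\,e^{-c_4L}\lambda^{-\nu_2}.
\]
A large $L$ gives the claim with $j=1$. Lemma \ref{LEM_EX} and Theorem \ref{THM_LOW} are proved. \hfill$\Box$

\section{Proof of the technical results}\label{SEC_TEC}

\subsection{Proof of Lemma \ref{LEM_SG}}
By iteration of \eqref{BERN}, it is enough to prove \eqref{SG1} for $m=0$. The case $N=1$ is clear since $t\le T$. Let $\tilde\phi$ be smooth, compactly supported away from $0$ and equal to $1$ on $\{1/2\le|\xi|\le2\}$. By scaling, we must show that
\[
\|\mathcal F^{-1}(\tilde\phi\,e^{-t\psi})\|_{L^1}\lesssim e^{-c_*t},\qquad t\ge0 .
\]
If $\alpha=2$, put $\psi_0=\psi$. Otherwise let $\psi_0$ be the part of the L\'evy--Khintchine integral coming from jumps of size at most $1$. Then $\psi_0$ is smooth and positive away from the origin. So the derivatives of $\tilde\phi e^{-t\psi_0}$ up to order $d+1$ decay exponentially in $t$, and the estimate holds for $\psi_0$. It holds for $\psi$ because $e^{-t(\psi-\psi_0)}$ is the Fourier transform of a probability measure.

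The generator $\mathcal L$ of $Z$ maps Schwartz functions into $L^1$. By scaling, $|\mathcal L\Delta_Nf|_c\lesssim N^\alpha|\Delta_Nf|_c$. Now \eqref{SG2} follows from $P_t-I=\int_0^tP_s\mathcal L\,ds$ and the contraction property of $P_t$. \hfill$\Box$

\subsection{Proof of Lemma \ref{LEM_PROD}}
Normalize $[V]_N=\|f\|_{\mathcal X^-}=1$. Bony's decomposition \cite[Chapter 2]{BCD} and the location of the spectra give $\Delta_N(Vf)=F_N+F_N'$, with
\begin{align*}
F_N&=\Delta_N\sum_{N/4\le M\le8N}\big(\Delta_MV\,S_{M/8}f+S_{M/8}V\,\Delta_Mf\big),\\
F'_N&=\Delta_N\sum_{M\ge N/16}\ \sum_{M/4\le M'\le4M}\Delta_MV\,\Delta_{M'}f .
\end{align*}
For $F_N$ we use \eqref{NORM} with $\eta=a_0$. By \eqref{BERN}, \eqref{PAR} and $\varsigma\le\alpha-1+\beta$,
\[
\|S_{M/8}f\|_{[a-a_0,c-c_0]}\lesssim\sum_{M'\le N}(M')^{\omega-\varsigma+\eps}\le N^{\alpha-1+\beta-\varsigma}\sum_{M'}(M')^{\eps-\kappa}.
\]
Since $\|\Delta_MV\|_{[a_0,c_0]}\lesssim N^{-\beta}$, the first product has the required bound. For the second,
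\[
\|S_{M/8}V\|_{[a_0,0]}\|\Delta_Mf\|_{[a-a_0,c]}\lesssim N^{\zeta+\alpha a_0-\varsigma+\eps}=N^{\alpha-1-\varsigma-\kappa+2\eps}\le N^{\alpha-1-\varsigma}.
\]
For $F_N'$ we use \eqref{NORM} with $\eta=a_0-\theta$:
\[
\|\Delta_MV\,\Delta_{M'}f\|_{[a+\theta,c+c_0]}\lesssim M^{-\beta-\varsigma+\eps+\alpha(a_0-\theta)}.
\]
The exponent is at most $-\eps$, because $\beta+\varsigma\ge\nu$ and $\alpha(a_0-\theta)\le\nu-2\eps$. We first sum over $M$, and only then apply \eqref{BERN}, at the frequency $N$. This gives
\[
N^{\alpha\theta}\|F_N'\|_{[a+\theta,c]}\lesssim N^{\omega-\beta-\varsigma+\eps}\le N^{\alpha-1-\varsigma},
\]
and \eqref{PROD} is proved. All the indices used lie in $[0,1]$, since $a_0<1/2$ and $c_0\le1/2$.

The parameters of $\mathcal X'$ are $(1-a,1-c,\alpha-1+\nu-\varsigma)$. Pairing $F_N$ and $F'_N$ with $\widetilde\Delta_Ng$, and using \eqref{NORM} for $g$ with $\eta=0$ and $\eta=\theta$ respectively, gives \eqref{PAIR}.

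Finally, use \eqref{BERN}, \eqref{SG1}, \eqref{PROD} and H\"older's inequality in time. The left-hand side of \eqref{SHORT} is at most
\[
C\|V\|_{\BB^\beta}\|f\|_\cR\sum_NN^{\omega-\beta-\alpha}\big(1\wedge(t'-t)N^\alpha\big)^{1-a_0-\theta}.
\]
As $\omega-\beta-\alpha\le-1-\kappa<-\nu$, we conclude by \eqref{SUM} with $t'-t$ in place of $h$. \hfill$\Box$

\subsection{Proof of Lemma \ref{LEM_GRON}}
For $\Lambda\ge0$, the operator $\cK_\Lambda f=e^{-\Lambda t}\cK(e^{\Lambda t}f)$ satisfies \eqref{ADM} with the kernel $Ne^{-(c_*N^\alpha/4+\Lambda)(t-s)}$. For $0\le\eta\le2a_0$, the norm of this kernel in $L^{1/(1-\eta)}$ is at most
\[
CN^{1-\alpha+\alpha\eta}(1+\Lambda N^{-\alpha})^{-(1-2a_0)}.
\]
Let $\mathcal X$ be $\cR$ or $\cS$. Young's inequality in time and \eqref{PROD} give, for $0\le\eta\le a_0$,
\begin{equation}\label{GR}
N^{\varsigma-\alpha\eta}\|\Delta_N\cK_\Lambda f\|_{[a-\eta,c]}\lesssim K'(1+\Lambda N^{-\alpha})^{-(1-2a_0)}\|f\|_{\mathcal X^-}.
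\end{equation}
Thus $\cK$ maps $\mathcal X^-$ into $\mathcal X$ with norm $O(K')$. Moreover, the norm of $\cK_\Lambda$ on $\mathcal X^-$ is at most $CK'\sup_NN^{-\eps}(1+\Lambda N^{-\alpha})^{-(1-2a_0)}$, which tends to $0$ as $\Lambda\to\infty$.

These two properties also hold for $\cY$. To estimate $t^A\cK_\Lambda f$, insert $t^A\le2^A(s^A+(t-s)^A)$ in \eqref{ADM}. The term with $s^A$ obeys \eqref{GR} for $\cR$, with $\|t^Af\|_{\cR^-}$ on the right. In the other term, the kernel is bounded by $CN(N^\alpha+\Lambda)^{-A}$, while \eqref{PROD} and \eqref{BERN} give
\[
\|\Delta_N(V_mf)\|_{[1,c_0]}\lesssim N^{d+2}[V_m]_N\|f\|_{\cS^-}.
\]
Its contribution to the norm in $\cR$ is therefore at most
\[
CK'\sup_NN^{d+5}(N^\alpha+\Lambda)^{-A}\|f\|_{\cS^-}\le\frac{CK'}{1+\Lambda}\|f\|_{\cS^-}.
\]

Choose $\Lambda$, in terms of $K'$, so that $\cK_\Lambda$ has norm at most $1/2$ on $\cR^-$ and $\cY^-$. The Neumann series then inverts $I-\cK$ on these spaces. Since $\cK$ maps them boundedly into $\cR$ and $\cY$, it does so on $\cR$ and $\cY$ as well. \hfill$\Box$

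\subsection{Proof of Lemma \ref{LEM_COEF}}
The bound on $b^{(1)}$ follows from \eqref{BRA}. In case (L), we have $|b_h|\le|b|$ and $h|b_h|/\delta\le\min(B,\delta^{\alpha-1}|b|)$. Together with \eqref{BRA}, this gives $|D_k|\le B\delta$ and \eqref{COEF_L}.

In case (H), $|D_k|\lesssim\|b\|h=\|b\|\delta^{1+\kappa}$. In case (B), \eqref{SG1} and H\"older's inequality give
\[
|\Delta_ND_k|_{c_0}\lesssim(h\wedge N^{-\alpha})^{1-a_0}\|\1_{[t_k,t_{k+1}]}\Delta_Nb\|_{[a_0,c_0]} .
\]
We deduce that
\begin{gather*}
|D_k|\lesssim\|b\|\sum_NN^{d/p-\beta}(h\wedge N^{-\alpha})^{1-a_0}\lesssim\|b\|\delta^{\alpha(1-a_0)-\zeta}=\|b\|\delta^{1+\kappa-\eps},\\
\|\Delta_N\bar b\|_{[a_0,c_0]}\lesssim\|b\|N^{-\beta}(1\vee\delta N)^{-\alpha(1-a_0)} .
\end{gather*}
In both cases, $R:=\|h\bar b/\delta\|_\infty\lesssim\delta^{\kappa-\eps}$ and $\|\bar b\|_{\BB^\beta}\lesssim\|b\|$.

If $\beta\le0$, summation over $N$ gives $\|\bar b\|_{[a_0,c_0]}\lesssim\|b\|\delta^{\beta-\eps}$. Since $|b^{(m)}|\le R^{m-1}|\bar b|$, the second inequality of \eqref{BRA} yields \eqref{COEF_B}.

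If $0<\beta<1$, the norm $\|V\|_{\BB^\beta}$ is equivalent to
\[
\|V\|_{[a_0,c_0]}+\sup_{y\ne0}|y|^{-\beta}\|V(\cdot,\cdot+y)-V\|_{[a_0,c_0]}.
\]
This is the usual characterization by differences \cite[Theorem 2.36]{BCD}, whose proof uses only the translation invariance of the norm. The map $v\mapsto v^{\otimes m}$ is $mR^{m-1}$-Lipschitz on the ball of radius $R$. Hence $\|b^{(m)}\|_{\BB^\beta}\lesssim mR^{m-1}\|b\|$, and the first inequality of \eqref{BRA} yields \eqref{COEF_B}. \hfill$\Box$

\subsection{Proof of Proposition \ref{PROP_LAW}}
Choose $\beta'<\beta$ for which \eqref{COND} still holds. We use Lemmas \ref{LEM_PROD} and \ref{LEM_GRON} with $\beta'$ and a small $\nu>0$.

Let $\varphi\in C_b^\infty$, and let $u_j(t,y)$ be the expectation of $\varphi$ at time $T$ for the equation with drift $b_j$ started from $y$ at time $t$. As $b_j$ is smooth in space, $u_j$ has bounded spatial derivatives of all orders. The pair $(\nabla u_j,u_j)$ solves \eqref{W}--\eqref{U} with $b_j$ in place of $b$, by Duhamel's formula. If $\cK_j$ and $\cK$ denote the integral operators of \eqref{W} for $b_j$ and $b$, then
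\[
\|\nabla u_j-w\|_\cR=\|(I-\cK_j)^{-1}(\cK_j-\cK)w\|_\cR\lesssim\|b_j-b\|_{\BB^{\beta'}}\|w\|_\cR\longrightarrow0 .
\]
By \eqref{SHORT}, $u_j(0,x)\to u(0,x)$.

For $\varphi(y)=e^{i\xi\cdot y}$ with $|\xi|\le1$, we have $\|w\|_\cR\lesssim|\xi|$. Hence $u(0,x)\to1$ as $\xi\to0$. By L\'evy's continuity theorem, the laws converge weakly to a probability measure. This measure integrates each $\varphi\in C_b^\infty$ to $u(0,x)$, so it does not depend on the sequence $(b_j)$. \hfill$\Box$

\end{document}
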